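\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\mH{\mathbf{H}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\Rem{\mathcal{R}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Temple--Kato inequality in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Estimation of eigenvalues, upper and lower bounds, Temple--Kato inequality, quantum spin systems, energy variance}

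\begin{abstract}
The Temple--Kato inequality needs a Ritz value below the second eigenvalue. For a large quantum system this fails as soon as the trial state has a fixed error per site. We prove that the inequality nevertheless survives the thermodynamic limit, with its sharp constant. The Hamiltonian is an arbitrary gapped spin Hamiltonian of finite range, in any dimension. The trial state is any pure state with exponentially decaying correlations which resembles the ground state on windows of polylogarithmic size. To leading order, the energy error per site is then at most the variance per site divided by the gap. We also obtain a lower bound for the error and a local $\sin\Theta$ theorem. For translation invariant gapped chains, and for a large class of phases in higher dimension, a window of fixed size suffices.
\end{abstract}

\maketitle

\section{Introduction}
The estimation of a Ritz value error by the square of the residual goes back to Temple \cite{Temple} and Kato \cite{Kato}. Let $\lambda_1<\lambda_2$ be the two lowest eigenvalues of $H$, let $\Psi$ be a unit vector and let $\mu=(\Psi,H\Psi)$. Then
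\begin{equation}\label{e:temple}
\mu-\lambda_1\leq\frac{\|H\Psi-\mu\Psi\|^2}{\lambda_2-\mu}\qquad\text{provided}\quad\mu<\lambda_2 .
\end{equation}
The companion estimate for the eigenvector is the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}. Grubi\v{s}i\'{c} \cite{Gru} extended estimates of both kinds to test vectors from the form domain. His work treats two questions together: which part of the spectrum is being approximated, and how well. There too, the ground state is identified by a condition which implies $\mu<\lambda_2$.

This condition fails in one of the main present uses of the Ritz method. Let $H=\sum_xh_x$ be a sum of local interactions on $N$ lattice sites, with a gap $\gamma$ independent of $N$. Trial states are judged by
\begin{itemize}
\item the \emph{error per site} $\delta=(\mu-\lambda_1)/N$, which is unknown,
\item the \emph{variance per site} $v=\|H\Psi-\mu\Psi\|^2/N$, which can be computed.
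\end{itemize}
The simplest example shows the difficulty. Take independent spins with levels $0$ and $\gamma$, and a product vector in which each spin is excited with probability $p$. Then $\delta=\gamma p$ and $v=\gamma^2p(1-p)$, so $\delta\approx v/\gamma$ for small $p$. But (\ref{e:temple}) applies only while $Np<1$. For large $N$ the trial vector is almost orthogonal to the ground state, and its Ritz value lies above exponentially many eigenvalues.

In practice one relies on the proportionality of $\delta$ and $v$ all the same. It is the basis of the extrapolation to zero variance \cite{KI,Sorella} and of the V-score, by which variational methods are compared in \cite{Wu}. As noted in \cite{Wu}, the variance can underestimate the error arbitrarily, since it vanishes on every eigenvector. Rigorous lower bounds for $\lambda_1/N$ are available from relaxations \cite{Eisert,Wang}, but they do not relate $\delta$ to $v$. Perturbation theory applies when $H$ is close to a special Hamiltonian, for instance a commuting one \cite{BHM}. We know of no earlier estimate of $\delta$ by $v$ which is uniform in $N$ and holds for a general gapped $H$.

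We prove such an estimate. Let $\omega$ be the ground state, and let $\psi$ be a pure trial state with correlation length $\xi$. For this introduction assume translation invariance, which will not be needed in finite volume. We replace the condition $\mu<\lambda_2$ by the following one: the restrictions of $\psi$ and $\omega$ to a cube of radius
\[
L=C\xi\log^3(2+1/v)
\]
differ by at most $1/4$ in norm. Then, uniformly in the volume,
\begin{equation}\label{e:main}
\frac{v^2}{\max\{\kappa_3,\gamma v\}}-CL^Cv^{3/2}\;\leq\;\delta\;\leq\;\frac{v}{\gamma}+CL^Cv^{3/2},
\end{equation}
where $\kappa_3$ is the third cumulant of $H$ per site. For fixed $\xi$ the remainder is $v^{3/2}$ times a power of a logarithm, and the constant $1/\gamma$ cannot be improved. We assume neither frustration freeness nor any particular form of the trial state. The quantity $v^2/\kappa_3$ is the first term of the connected moments expansion of Cioslowski \cite{Cio}.

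Both sides of (\ref{e:main}) come from one statement, Theorem \ref{t:moments}. Up to the remainder, $\delta$ and the cumulants per site are consecutive moments of a positive measure on $[\gamma,\infty)$. The key step is a quadratic self-improvement. For a pure state with short range correlations, the distance from $\omega$ on a cube is bounded by the residual plus the \emph{square} of the distance on a slightly larger cube, up to a rapidly decaying error.

The results can be used as follows.
\begin{itemize}
\item If $\psi$ is within $1/4$ of $\omega$ on a window, then on half of that window the distance is of the order of the local residual divided by $\gamma$ (Theorem \ref{t:vector}).
\item If this holds on all windows, the Ritz value obeys (\ref{e:main}) (Corollary \ref{c:TK}).
\item For every translation invariant gapped chain, and in the phases of product states and of topological commuting projector models, the window need not grow as $v\to0$ (Theorems \ref{t:fixed} and \ref{t:classes}).
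\item If in these cases $\omega$ is the only translation invariant ground state, then $\delta\leq(1+o(1))v/\gamma$ along \emph{every} minimizing sequence of pure invariant states with bounded correlation length (Corollary \ref{c:unique}).
\end{itemize}

\section{Notation and preliminary results}
We treat two settings at once.
\begin{itemize}
\item[(F)] $\Lambda$ is a finite subset of $\Z^d$ or a $d$-dimensional discrete torus. No symmetry is assumed.
\item[(T)] $\Lambda=\Z^d$, and the interaction, the states and all families indexed by sites are translation invariant.
\end{itemize}
Distances are taken in the maximum norm, and $B_\ell(x)=\{y\in\Lambda:|x-y|\leq\ell\}$ for real $\ell\geq0$. Each site carries a finite dimensional Hilbert space. By $\A(X)$ we denote the operators supported in a finite set $X$; such operators are called local. We put $\A_\ell(x)=\A(B_\ell(x))$, and $\A$ is the norm closure of the local operators. For a state $\rho$ on $\A$ set
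\[
\|A\|_\rho=\rho(A^*A)^{1/2},\qquad \cov_\rho(A,B)=\rho(A^*B)-\overline{\rho(A)}\rho(B).
\]
The \emph{mean} $\E_xa_x$ is $|\Lambda|^{-1}\sum_xa_x$ in (F) and $a_0$ in (T). In both settings absolutely convergent sums satisfy
\begin{equation}\label{e:exchange}
\E_x\sum_ya_{xy}=\E_y\sum_xa_{xy}.
\end{equation}

The interaction consists of selfadjoint $h_x\in\A_R(x)$ with $\|h_x\|\leq J$. For local $A$ we write $\ad A=[H,A]=\sum_x[h_x,A]$, and $\tau_t$ is the corresponding dynamics. Throughout, $\omega$ is a \emph{ground state with gap} $\gamma>0$:
\[
\omega(A^*[H,A])\geq\gamma\cov_\omega(A,A)\qquad\text{for all local }A.
\]
In (F) this says that $\lambda_1$ is simple, $\lambda_2-\lambda_1\geq\gamma$, and $\omega$ is the state of the first eigenvector. In general $\omega$ is pure, and its cyclic representation $(\H,\Omega)$ carries a nonnegative operator $\mH$ with
\[
\tau_t(A)\Omega=e^{it\mH}A\Omega,\qquad\ker\mH=\C\Omega,\qquad\sigma(\mH)\subset\{0\}\cup[\gamma,\infty),
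\]
see \cite{BR}. By $\mH^\dagger$ we denote its Moore--Penrose inverse.

Positive constants $C,c$ may change from line to line. Unless stated otherwise they depend only on $d,R,J,\gamma$ and on the order of the cumulants considered. They never depend on $\Lambda$ or on the trial state.

\begin{definition}\label{d:xi}
A state $\rho$ has \emph{correlation length at most} $\xi\geq1$ if
\[
|\cov_\rho(A,B)|\leq2(2\ell+1)^de^{-r/\xi}\|A\|\|B\|
\]
for all $x$, all $\ell,r\geq0$, all $A\in\A_\ell(x)$ and all local $B$ supported outside $B_{\ell+r}(x)$.
\end{definition}

Since $|\cov_\rho(A,B)|\leq\|A\|\|B\|$, a prefactor $K>2$ can be reduced to $2$ by multiplying $\xi$ by $\log_2K$. Outputs of local circuits of finite depth and injective matrix product states \cite{FNW} have a finite correlation length. So do gapped ground states. This is the first part of the following known theorem \cite{LR,HK}; the form given here follows from \cite[Sections 2--4]{NS}. For a finite $X$ let $H_X$ be the sum of the $h_y$ with $B_R(y)\subset X$, and let $\tau^X_t$ be its dynamics.

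\begin{theorem}\label{t:known}
The state $\omega$ has correlation length at most $C$. Moreover, for $S\subset X$ and $A\in\A(S)$,
\[
\|\tau_t(A)-\tau^X_t(A)\|+\|[H-H_X,\tau^X_t(A)]\|\leq C|X|^2\|A\|\,e^{C|t|-\dist(S,\Lambda\setminus X)}.
\]
\end{theorem}

The \emph{trial state} $\psi$ is always pure, with correlation length at most $\xi$. Its truncated correlations are
\[
\psi^T(A_1,\dots,A_j)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\psi\Big(\prod_{i\in I}A_i\Big),
\]
where $\pi$ runs over the partitions of $\{1,\dots,j\}$ and products are taken in increasing order.

\begin{lemma}\label{l:cum}
Let $j\geq2$, $A_i\in\A_\ell(x_i)$, $\|A_i\|\leq1$ and $k=\max_i|x_i-x_1|$. Then
\[
|\psi^T(A_1,\dots,A_j)|\leq C(k+\ell+1)^de^{-(k/j-2\ell)/\xi}.
\]
\end{lemma}
\begin{proof}
We may assume $k/j>2\ell$. Two consecutive numbers among the $|x_i-x_1|$, say $m<m'$, differ by more than $k/j$. So the operators fall into a group supported in $B_{m+\ell}(x_1)$ and a group supported outside $B_{m+k/j-\ell}(x_1)$. By Definition \ref{d:xi}, every moment factorizes over the two groups up to the stated error. If the moments factorize exactly, the truncated correlation is zero.
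\end{proof}

We can now define the error and the cumulants per site:
\begin{align*}
\kappa_1&=\delta=\E_x\big(\psi(h_x)-\omega(h_x)\big),\\
\kappa_j&=\E_{x_1}\sum_{x_2,\dots,x_j}\psi^T(h_{x_1},\dots,h_{x_j})\quad(j\geq2),\qquad v=\kappa_2 .
\end{align*}
For $j\geq2$, in (F) the number $|\Lambda|\kappa_j$ is the $j$th cumulant of $H$ in $\psi$. In (T) the number $\kappa_j$ is the limit of such cumulants per site over large cubes. By Lemma \ref{l:cum},
\begin{equation}\label{e:apriori}
|\kappa_j|\leq C\xi^C .
\end{equation}

\section{The generalized inverse and the local distance between states}
From here to the end of Section \ref{s:values} we fix a window radius $L\geq\xi$ and set
\[
u=(L/\xi)^{1/2},\qquad r=\xi u,\qquad\text{so that}\quad L=ur,\quad r\geq u\geq1 .
\]
The letter $\eps$ stands for any bound of the form
\[
\eps=CL^C\exp\big(-c(L/\xi)^{1/3}\big)=CL^C\exp(-cu^{2/3}).
\]
Thus $CL^C\eps$, $\eps^2$ and $\sqrt\eps$ are again written as $\eps$.

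\subsection{A local form of the generalized inverse}
We recall a construction of Hastings \cite{Has04}, see also \cite{BMNS}. Let $f$ be the probability density proportional to
\[
\prod_{k\geq1}\Big(\frac{\sin a_kt}{a_kt}\Big)^2,\qquad a_k=\frac{\gamma}{6k^{3/2}} .
\]
Since $2\sum a_k<\gamma$, its Fourier transform $\widehat f(\lambda)=\int f(t)e^{it\lambda}dt$ vanishes for $|\lambda|\geq\gamma$. The factors with $a_k|t|\geq e$ give $f(t)\leq Ce^{-c|t|^{2/3}}$. The odd function $w(t)=\operatorname{sgn}(t)\int_{|t|}^\infty f$ obeys a bound of the same form. By scaling, $\int|w|=C_0/\gamma$ with an absolute constant $C_0$. Set
\[
\F A=\int f(t)\tau_t(A)\,dt,\qquad\I A=-i\int w(t)\tau_t(A)\,dt .
\]
Integration by parts gives $\I[H,A]=A-\F A$ for local $A$, and $-i\lambda\widehat w(\lambda)=1-\widehat f(\lambda)$. Hence
\begin{equation}\label{e:filter}
(\F A)\Omega=\omega(A)\Omega,\qquad(\I A)\Omega=\mH^\dagger A\Omega,\qquad(\I A)^*=-\I(A^*).
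\end{equation}
Define $\F_X$ and $\I_X$ in the same way from $\tau^X_t$. They map $\A(X)$ into itself, with norms at most $1$ and $C_0/\gamma$.

\begin{lemma}\label{l:filter}
If $S\subset X$, $A\in\A(S)$ and $\dist(S,\Lambda\setminus X)\geq k$, then
\[
\|\F A-\F_XA\|+\|\I A-\I_XA\|+\|A-\F_XA-[H,\I_XA]\|\leq C|X|^2e^{-ck^{2/3}}\|A\|.
\]
\end{lemma}
\begin{proof}
We have $A-\F_XA=[H_X,\I_XA]$, so the third term is $\|[H-H_X,\I_XA]\|$. In all three integrals use Theorem \ref{t:known} for $|t|\leq ck$, with $c$ small. For the remaining $t$ use the decay of $f$ and $w$ and the trivial bound $C|X|\|A\|$.
\end{proof}

\subsection{The local distance}
We measure the error of the trial state by
\[
D_x(\ell)=\sup\{|\psi(A)-\omega(A)|:A\in\A_\ell(x),\ \|A\|\leq1\}.
\]
This is the trace norm of the difference of the reduced density matrices; if both have rank one, it equals $2\sin\Theta$. It increases with $\ell$, it is at most $2$, and the supremum may be taken over selfadjoint $A$.

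The next lemma is the only place where the purity of $\psi$ is used. It is an instance of Uhlmann's theorem \cite{Uhl}, whose use together with the decay of correlations is familiar from quantum information theory, cf.\ \cite{BH}.

\begin{lemma}\label{l:uhl}
Let $A\in\A_\ell(x)$, $\ell\leq L$ and $a=\|A\|_\psi$. There is a unitary $U\in\A_{\ell+r}(x)$ such that $\|A-aU\|_\psi\leq\eps\|A\|$.
\end{lemma}
\begin{proof}
Let $X=B_{\ell+r}(x)$. The cyclic representation $(\mathcal K,\Psi)$ of $\psi$ is irreducible. So $\mathcal K=\mathcal K_X\otimes\mathcal K'$, where $\A(X)$ is the full matrix algebra of $\mathcal K_X$ and the local operators outside $X$ act irreducibly on $\mathcal K'$. Let $\rho_1,\rho_2$ be the reduced density operators of $A\Psi$ and $a\Psi$ on $\mathcal K'$. Both have trace $a^2$. For local $B$ outside $X$ we have $\tr(\rho_1-\rho_2)B=\cov_\psi(A^*A,B)$. By Kaplansky's density theorem,
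\[
\|\rho_1-\rho_2\|_1\leq2(2L+1)^de^{-u}\|A\|^2 .
\]
By Uhlmann's theorem the maximum of $\operatorname{Re}(A\Psi,aU\Psi)$ over the unitaries $U$ of $\mathcal K_X$ is $\|\rho_1^{1/2}\rho_2^{1/2}\|_1$. For a maximizer,
\[
\|A\Psi-aU\Psi\|^2\leq2a^2-2\tr\rho_1^{1/2}\rho_2^{1/2}=\|\rho_1^{1/2}-\rho_2^{1/2}\|_2^2\leq\|\rho_1-\rho_2\|_1 .
\]
The last step is the Powers--St{\o}rmer inequality \cite{PS}.
\end{proof}

For arbitrary states, $A\Omega=0$ gives only $\|A\|_\psi\leq D_x(\ell)^{1/2}\|A\|$. For our trial states the exponent doubles.

\begin{lemma}\label{l:gain}
Let $A\in\A_\ell(x)$ and $\ell\leq L$. Then
\begin{equation}\label{e:gain1}
\|A\|_\psi\leq\|A\|_\omega+\big(D_x(\ell+r)+\eps\big)\|A\|.
\end{equation}
If $A$ is selfadjoint, then also
\begin{equation}\label{e:gain2}
|\psi(A)|\leq\Big(\|A\|_\omega^{1/2}+\big(D_x(\ell+r)+\eps\big)\|A\|^{1/2}\Big)^2 .
\end{equation}
\end{lemma}
\begin{proof}
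Take $a$ and $U$ from Lemma \ref{l:uhl}. Then $|\psi(U^*A)-a|\leq\eps\|A\|$ and $|\omega(U^*A)|\leq\|A\|_\omega$. Since $U^*A\in\A_{\ell+r}(x)$, we get (\ref{e:gain1}). For (\ref{e:gain2}) apply (\ref{e:gain1}) to $|A|^{1/2}$, and use $|\psi(A)|\leq\psi(|A|)$ and $\omega(|A|)\leq\|A\|_\omega$.
\end{proof}

\section{Estimates for the eigenvector}
Define the \emph{local residual} by
\[
s_x=\sup\{|\psi([H,A])|:A\in\A_L(x),\ \|A\|\leq1\}.
\]
It depends only on $H$ and $\psi$, and it vanishes for an eigenvector. The following lemma says that the error in a local observable is a residual term, up to second order.

\begin{lemma}\label{l:first}
Let $\ell+2r\leq L$, $X=B_{\ell+r}(x)$ and $A=A^*\in\A_\ell(x)$. Then
\[
\big|\psi(A)-\omega(A)-\psi([H,\I_XA])\big|\leq\big(2D_x(\ell+2r)^2+\eps\big)\|A\|.
\]
For $A$ which is not selfadjoint the same holds with $4$ in place of $2$.
\end{lemma}
\begin{proof}
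Let $A'=\F_XA-\omega(A)$. By Lemma \ref{l:filter} the left side is at most $|\psi(A')|+\eps\|A\|$. The operator $A'\in\A_{\ell+r}(x)$ is selfadjoint and $\|A'\|\leq2\|A\|$. By (\ref{e:filter}) and Lemma \ref{l:filter}, $\|A'\|_\omega\leq\eps\|A\|$. Now apply (\ref{e:gain2}). A general $A$ is split into its real and imaginary parts.
\end{proof}

We obtain a local $\sin\Theta$ theorem. Its hypothesis concerns a single window.

\begin{theorem}\label{t:vector}
Let $\psi$ be pure with correlation length at most $\xi$, and let $L\geq\xi$. If $D_x(L)\leq1/4$, then
\[
D_x(L/2)\leq\frac{2C_0}{\gamma}\,s_x+CL^C\exp\big(-c(L/\xi)^{1/3}\big),
\]
where $C_0$ is an absolute constant.
\end{theorem}
\begin{proof}
For $\ell+2r\leq L$, Lemma \ref{l:first} gives
\[
D_x(\ell)\leq\frac{C_0}{\gamma}s_x+2D_x(\ell+2r)^2+\eps\leq\frac{C_0}{\gamma}s_x+\frac12D_x(\ell+2r)+\eps,
\]
with $\eps$ independent of $\ell$. Start from $\ell=L/2$ and iterate $k=\lfloor u/4\rfloor$ times, which is allowed because $L/2+2rk\leq L$. The result is $D_x(L/2)\leq2C_0s_x/\gamma+2\eps+2^{-k}$.
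\end{proof}

The local residuals are controlled by the variance.

\begin{lemma}\label{l:bessel}
We have $\E_xs_x^2\leq CL^{d+1}v$.
\end{lemma}
\begin{proof}
For families $A=(A_x)$, $B=(B_x)$ of local operators of bounded range put $\langle A,B\rangle=\E_x\sum_y\cov_\psi(A_x,B_y)$. This form is nonnegative, since $\langle A,A\rangle$ is a variance per site in (F) and a limit of such in (T). Also $\langle h,h\rangle=v$.

Choose $A_x\in\A_L(x)$ with $\|A_x\|\leq1$ and $\psi([H,A_x])=s_x$, and let $Z_x=s_xA_x$. By (\ref{e:exchange}) and the Schwarz inequality,
\[
\E_xs_x^2=\langle h,Z\rangle-\langle Z^*,h\rangle\leq\sqrt v\,\big(\langle Z,Z\rangle^{1/2}+\langle Z^*,Z^*\rangle^{1/2}\big).
\]
The numbers $|\cov_\psi(A_x,A_y)|$ are at most $1$. Since $\xi\leq L$, they are at most $e^{-|x-y|/2L}$ when $|x-y|\geq CL\log2L$. So their row and column sums are at most $CL^{d+1}$. With $2s_xs_y\leq s_x^2+s_y^2$ we get $\langle Z,Z\rangle\leq CL^{d+1}\E_xs_x^2$. The same bound holds for $Z^*$, and the claim follows.
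\end{proof}

\section{Estimates for the Ritz value}\label{s:values}
Let $s=\max_xs_x$. We now show that the cumulants of $\psi$ are, to leading order, the moments of a single vector orthogonal to the ground state.

\begin{theorem}\label{t:moments}
Let $n\geq2$. Let $\psi$ be pure with correlation length at most $\xi$, let $L\geq\xi$, and assume $D_x(L)\leq1/4$ for all $x$. Then there is a finite positive measure $\nu$ on $[\gamma,\infty)$ such that
\[
\Big|\kappa_j-\int\lambda^{j-2}\,d\nu(\lambda)\Big|\leq\Rem,\qquad j=1,\dots,n,
\]
where
\begin{equation}\label{e:rem}
\Rem=CL^C\Big(s\,v+\exp\big(-c(L/\xi)^{1/3}\big)\Big)
\end{equation}
and $C,c$ depend only on $d,R,J,\gamma,n$.
\end{theorem}
\begin{proof}
Let $M=10nr$. We may assume that $u$ is so large that $r\geq2Rn$ and $M+5r\leq L/2$. Otherwise $u$ is bounded, and $\nu=0$ will do by (\ref{e:apriori}). Put $\theta_x=D_x(L/2)\leq1/4$. Theorem \ref{t:vector} and Lemma \ref{l:bessel} give
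\begin{equation}\label{e:cube}
\E_x\theta_x^3\leq CL^{d+1}s\,v+\eps .
\end{equation}
We write $O(\theta_x^k)$ for a quantity bounded by $CL^C\theta_x^k+\eps$. Note that $D_y(3r)\leq\theta_x$ for $y\in B_M(x)$. In (T) all choices below are made at one site and translated.

\emph{Step 1: terms which almost annihilate $\Omega$.}
We regroup $H$ as in \cite{Has06} and \cite[Appendix D]{Kit}, keeping the terms strictly local and the sum exact. Set
\[
b_{xy}=\I_{B_r(x)\cup B_r(y)}[h_y,h_x],\qquad g_x=h_x-\omega(h_x)-\sum_yb_{xy}.
\]
Then $b_{xy}=b_{xy}^*=-b_{yx}$, and $b_{xy}=0$ unless $|x-y|\leq2R$. So $g_x\in\A_{2r}(x)$ is selfadjoint and $\|g_x\|\leq C$. By Lemma \ref{l:filter}, $\sum_yb_{xy}$ is within $\eps$ of $\I[H,h_x]=h_x-\F h_x$. Hence (\ref{e:filter}) gives $\|g_x\|_\omega\leq\eps$. By Lemma \ref{l:gain},
\begin{equation}\label{e:g}
\|g_y\|_\psi=O(\theta_x),\qquad\psi(g_y)=O(\theta_x^2)\qquad\text{for }y\in B_M(x).
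\end{equation}
The antisymmetry of $b_{xy}$ yields three exact identities:
\begin{gather}
[H,A]=\sum_y[g_y,A]\quad\text{for local }A,\qquad\delta=\E_x\psi(g_x),\label{e:same1}\\
\kappa_j=\E_{x_1}\sum_{x_2,\dots,x_j}\psi^T(g_{x_1},\dots,g_{x_j}),\qquad j\geq2.\label{e:same2}
\end{gather}
For the second identity use (\ref{e:exchange}). For the third, replace $h$ by $g$ in one entry at a time. The sums converge absolutely by Lemma \ref{l:cum}, so the mean may be placed on the index of another entry. Then the sum of the $b_{xy}$ over $x$ and $y$ contributes zero, and so do multiples of the identity.

\emph{Step 2: operators of small norm which create the residual.}
Let $a_x=\|g_x\|_\psi$. Lemma \ref{l:uhl} gives a unitary $U_x\in\A_{3r}(x)$ with $\|g_x-a_xU_x\|_\psi\leq\eps$. Let $\eta_x=\|g_x\|_\omega^{1/2}\leq\eps$, and let $Q_x$ be the spectral projection of $|g_x|$ for $(\eta_x,\infty)$. Then $\|(1-Q_x)g_x\|\leq\eta_x$ and, by Chebyshev's inequality, $\|Q_x\|_\omega\leq\eta_x$. Define
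\[
Y_x=a_xQ_xU_x\in\A_{3r}(x).
\]
We have $Y_x-g_x=Q_x(a_xU_x-g_x)-(1-Q_x)g_x$ and $Y_x^*=a_xU_x^*Q_x$. Therefore, for $y\in B_M(x)$,
\begin{equation}\label{e:Y}
\|Y_y-g_y\|_\psi\leq\eps,\qquad\|Y_y^*\|_\omega\leq\eps,\qquad\|Y_y\|=O(\theta_x).
\end{equation}
In particular $|\omega(Y_y)|\leq\eps$. The last bound in (\ref{e:Y}) is in the operator norm. So in a local expression which is quadratic in $Y$, we may exchange $\psi$ for $\omega$ at the cost $O(\theta_x^3)$.

\emph{Step 3: the error.}
Let $Z_x=\I_{B_{4r}(x)}Y_x$, so that $\|Z_x\|=O(\theta_x)$. By (\ref{e:Y}), Lemma \ref{l:first} applied to $Y_x$, and (\ref{e:same1}),
\[
\psi(g_x)=\psi([H,Z_x])+O(\theta_x^3)=\sum_{y\in B_M(x)}\big(\psi(g_yZ_x)-\psi(Z_xg_y)\big)+O(\theta_x^3).
\]
Lemma \ref{l:filter} and (\ref{e:filter}) give $\|Z_x^*\|_\omega\leq\|\mH^\dagger Y_x^*\Omega\|+\eps\leq\eps$. Then (\ref{e:gain1}) gives $\|Z_x^*\|_\psi=O(\theta_x^2)$, and so
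\[
|\psi(Z_xg_y)|\leq\|Z_x^*\|_\psi\|g_y\|_\psi=O(\theta_x^3).
\]
For the other term, up to errors $O(\theta_x^3)$,
\[
\psi(g_yZ_x)\approx\psi(Y_y^*Z_x)\approx\omega(Y_y^*Z_x)\approx\cov_\omega(Y_y,\I Y_x).
\]
If $k=|x-y|>M$, replace $\I Y_x$ by $\I_{B_{k/2}(x)}Y_x$. Lemma \ref{l:filter} and Theorem \ref{t:known} show that $|\cov_\omega(Y_y,\I Y_x)|\leq Ck^Ce^{-ck^{2/3}}$. These terms sum to at most $\eps$. Consequently
\begin{equation}\label{e:k1}
\psi(g_x)=\sum_{y\in\Lambda}\cov_\omega(Y_y,\I Y_x)+O(\theta_x^3).
\end{equation}

\emph{Step 4: the cumulants.}
Let $2\leq j\leq n$ and $G=\sum_{y\in B_M(x)}g_y$. If $k=\max_i|x_i-x|>M$, then $k/j-4r\geq k/2j$. So Lemma \ref{l:cum} gives
\[
\Big|\sum_{x_2,\dots,x_j}\psi^T(g_x,g_{x_2},\dots,g_{x_j})-\psi^T(g_x,G,\dots,G)\Big|\leq\eps .
\]
The expectation in $\psi$ of any product of between $1$ and $n$ factors $g_x$ or $G$ is $O(\theta_x^2)$. For one factor this is (\ref{e:g}). For more factors it follows from (\ref{e:g}) and the Schwarz inequality applied to the two outer ones. Hence the partitions with at least two blocks contribute $O(\theta_x^4)$. Up to errors $O(\theta_x^3)$, by (\ref{e:Y}),
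\begin{align*}
\psi^T(g_x,G,\dots,G)&\approx\sum_{y\in B_M(x)}\psi(g_xG^{j-2}g_y)\\
&\approx\sum_{y\in B_M(x)}\psi(Y_x^*G^{j-2}Y_y)\approx\sum_{y\in B_M(x)}(G^{j-2}Y_x\Omega,Y_y\Omega).
\end{align*}
For $i\leq n$ the operator $A=\ad^iY_x$ lies in $\A_{4r}(x)$ and has norm at most $CL^C$. By (\ref{e:same1}) we have $GA\Omega=(\ad A)\Omega+AG\Omega$, and $\|G\Omega\|\leq\eps$. By induction, $G^{j-2}Y_x\Omega$ is within $\eps$ of $(\ad^{j-2}Y_x)\Omega$. Recall that $|\omega(Y_y)|\leq\eps$, and add the terms with $|x-y|>M$, whose sum is at most $\eps$ by Theorem \ref{t:known}. This gives
\begin{equation}\label{e:kj}
\sum_{x_2,\dots,x_j}\psi^T(g_x,g_{x_2},\dots,g_{x_j})=\sum_{y\in\Lambda}\cov_\omega(\ad^{j-2}Y_x,Y_y)+O(\theta_x^3).
\end{equation}

\emph{Step 5: the measure.}
For a finite $W\subset\Lambda$ let
\[
\Phi=|W|^{-1/2}\sum_{x\in W}\big(Y_x-\omega(Y_x)\big)\Omega ,
\]
and let $\nu$ be the spectral measure of $\mH$ in $\Phi$. Since $\Phi\perp\Omega$, it is carried by $[\gamma,\infty)$. By (\ref{e:filter}), and since $\mH A\Omega=(\ad A)\Omega$ for local $A$,
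\begin{align*}
\int\lambda^{-1}d\nu&=\frac1{|W|}\sum_{x,y\in W}\cov_\omega(Y_y,\I Y_x),\\
\int\lambda^{j-2}d\nu&=\frac1{|W|}\sum_{x,y\in W}\cov_\omega(\ad^{j-2}Y_x,Y_y),\qquad2\leq j\leq n.
\end{align*}
In (F) take $W=\Lambda$. Then these are the means of the sums on the right of (\ref{e:k1}) and (\ref{e:kj}). In (T) they converge to those means as $W$ runs through growing cubes, by absolute summability. There we choose $W$ so that the $n$ differences are below $e^{-u}$. The theorem now follows from (\ref{e:cube}) and (\ref{e:same1})--(\ref{e:same2}).
\end{proof}

The next corollary is the announced Temple--Kato inequality.

\begin{corollary}\label{c:TK}
Under the assumptions of Theorem \ref{t:moments}, and with $\Rem$ of the form (\ref{e:rem}),
\begin{equation}\label{e:TK}
\frac{v^2}{\max\{\kappa_3,\gamma v\}}-\Rem\leq\delta\leq\frac v\gamma+\Rem .
\end{equation}
The first fraction is read as $0$ if $v=0$.
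\end{corollary}
\begin{proof}
Take $n=3$. For $\lambda\geq\gamma$ and real $t$ we have $2t-t^2\lambda\leq\lambda^{-1}\leq\gamma^{-1}$. Integrate against $\nu$, with $t=v/\max\{\kappa_3,\gamma v\}\leq1/\gamma$, or $t=0$ if $v=0$.
\end{proof}

\begin{remark}\label{r:main}
Suppose that $v>0$ and that $s_x$ does not depend on $x$. This is so in (T) and for translation invariant data on a torus. Lemma \ref{l:bessel} gives $s\leq CL^C\sqrt v$. For $L\geq C\xi\log^3(2+1/v)$ the exponential in (\ref{e:rem}) is at most $v^{3/2}$. Hence $\Rem\leq CL^Cv^{3/2}$, which proves (\ref{e:main}).
\end{remark}

\begin{remark}
The same argument applies to any polynomial $\sum_ip_i\lambda^i$ which lies above (below) $1/\lambda$ on $[\gamma,\infty)$. It shows that $\sum_ip_i\kappa_{i+2}$ is an upper (lower) bound for $\delta$, up to $(1+\sum_i|p_i|)\Rem$.
\end{remark}

\section{Localizing the ground state on a fixed window}
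In (\ref{e:main}) the window grows slowly as $v\to0$. We now show that for many ground states the estimates propagate their own hypothesis to larger windows. We work in (T) and omit the site. By $\|\rho-\omega\|_\ell$ we denote the norm of the restriction of $\rho-\omega$ to $\A_\ell$, so that $D(\ell)=\|\psi-\omega\|_\ell$.

\begin{definition}
The state $\omega$ is \emph{locally determined} if there are $a,\ell_0>0$ such that, for every translation invariant state $\rho$ and every $\ell\geq\ell_0$,
\[
\|\rho-\omega\|_\ell\leq\ell^{-a}\quad\Longrightarrow\quad\|\rho-\omega\|_{4\ell}\leq1/4 .
\]
\end{definition}

\begin{theorem}\label{t:fixed}
Let $\omega$ be locally determined. There are constants $K$ and $C$, depending also on $a$ and $\ell_0$, with the following property. Let $\psi$ be pure with correlation length at most $\xi$, and assume
\[
D(L_0)\leq1/4,\qquad L_0=K\xi\log^3(2\xi).
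\]
If $v=0$, then $\psi=\omega$. If $v>0$, then (\ref{e:TK}) holds with
\[
\Rem=C\xi^Cv^{3/2}\log^C(2+1/v).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{t:vector} and Lemma \ref{l:bessel}, $D(L)\leq1/4$ implies
\[
D(L/2)\leq C_1L^{C_1}\Big(\sqrt v+\exp\big(-c(L/\xi)^{1/3}\big)\Big).
\]
Choose $K$ so that $L_0\geq\max\{\xi,2\ell_0\}$ and $2C_1L^{C_1+a}\exp(-c(L/\xi)^{1/3})\leq1$ for all $L\geq L_0$. This can be done independently of $\xi$, because $z=(L/\xi)^{1/3}\geq K^{1/3}\log2\xi$ and $L=\xi z^3$. Suppose that $L\geq L_0$, that $D(L)\leq1/4$, and that
\begin{equation}\label{e:small}
2C_1L^{C_1+a}\sqrt v\leq1 .
\end{equation}
Then $D(L/2)\leq L^{-a}$, and local determination gives $D(2L)\leq1/4$.

If $v=0$, this doubling never stops and $D(L/2)\leq L^{-a}$ for all $L\geq L_0$. So $\psi=\omega$. If $v>0$, let $L_*$ be the larger of $L_0$ and $C\xi\log^3(2+1/v)$, with $C$ from Remark \ref{r:main}. Note that $L_*\leq C\xi^2\log^3(2+1/v)$. If (\ref{e:small}) holds at $L_*$, it holds for all smaller $L$. The doubling then gives $D(L_*)\leq1/4$, and Remark \ref{r:main} applies. If (\ref{e:small}) fails at $L_*$, then $v^{3/2}\geq cL_*^{-C}$. In that case, for a large enough $C$, the stated $\Rem$ exceeds $|\delta|+v/\gamma$ by (\ref{e:apriori}), and (\ref{e:TK}) is trivial.
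\end{proof}

To verify local determination we use an elementary fact. Let $Q\neq0$ be a projection and let $\rho$ be a state. Then
\begin{equation}\label{e:gentle}
QAQ=\lambda Q\quad\Longrightarrow\quad|\rho(A)-\lambda|\leq3\|A\|\,\rho(1-Q)^{1/2}.
\end{equation}
Indeed, $A-\lambda=(1-Q)A+QA(1-Q)-\lambda(1-Q)$ and $|\lambda|\leq\|A\|$.

\begin{theorem}\label{t:classes}
The gapped ground state $\omega$ is locally determined in each of the following cases.
\begin{enumerate}
\item $d=1$.
\item $\omega=\omega_0\circ\alpha$, where $\omega_0$ and $\alpha$ are as follows. The state $\omega_0$ is translation invariant. There is a local projection $P$, with commuting translates $P_x$ and $\omega_0(P)=1$, such that $P^{(\ell)}=\prod_{|x|\leq2\ell}P_x$ satisfies $P^{(\ell)}AP^{(\ell)}=\omega_0(A)P^{(\ell)}$ for $A\in\A_\ell$ and large $\ell$. The automorphism $\alpha$ commutes with translations, and $\dist(\alpha^{\pm1}(A),\A_{2\ell})\leq C_\alpha\ell^{-d-1}\|A\|$ for $A\in\A_\ell$ and $\ell\geq1$.
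\end{enumerate}
\end{theorem}

The condition on $\omega_0$ in (2) is the local topological order of \cite{BHM}. It holds for pure product states and for the toric code. The automorphisms which connect ground states along gapped paths of invariant interactions \cite{BMNS} satisfy the condition on $\alpha$.

\begin{proof}
(1) By a theorem of Matsui \cite{Mat}, a gapped ground state of a finite range chain is split. This means that $\H=\H_-\otimes\H_+$, with the operators on the sites $x<0$ acting on the first factor and those on $x\geq0$ on the second. We cut the chain at several places, a device also used in \cite{DFC}.

Let $\eta=10^{-3}$. By Kadison's transitivity theorem some unitary of $\A$ maps $\Omega$ to a product vector. Approximating it, we find $m$ and a unitary $U\in\A_m$ such that $U\Omega$ is within $\eta$ of a product vector. Let $\ell$ be large, $k=\lfloor\ell/2\rfloor$, and let $V$ be the product of the translates of $U$ by $jk$, $|j|\leq10$. These have disjoint supports. For each of the cuts just left of $jk$, the vector $V\Omega$ is within $\eta$ of a product vector, because the other factors of $V$ act on one side of that cut.

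For $-10\leq j\leq9$ let $S_j=[jk,(j+1)k)$ and write $\H=\H_<\otimes\H_{S_j}\otimes\H_>$. There are rank one projections $P_<$ on $\H_<$ and $P_>$ on $\H_>$ with $\|(1-P_<)V\Omega\|\leq\eta$ and $\|(1-P_>)V\Omega\|\leq\eta$. So $V\Omega$ is within $2\eta$ of $P_<P_>V\Omega$, which is a threefold product vector. Let $Q_j\in\A(S_j)$ be the rank one projection onto its middle factor. Then $\omega(1-V^*Q_jV)\leq4\eta^2$.

The operator $V^*Q_jV$ is supported in a translate of $B_\ell$. So if $\|\rho-\omega\|_\ell\leq1/\ell$, then both $\rho$ and $\omega$ give weight at most $p=20(4\eta^2+1/\ell)$ to $1-Q$, where $Q=V^*(\prod_jQ_j)V$. For $A\in\A_{4\ell}$ the operator $VAV^*$ is supported in $[-10k,10k)$, on which $\prod_jQ_j$ has rank one. Thus $QAQ$ is a multiple of $Q$. By (\ref{e:gentle}), $\|\rho-\omega\|_{4\ell}\leq6\sqrt p\leq1/4$ for large $\ell$.

(2) Here constants may depend on $P$ and $\alpha$. Let $\|\rho-\omega\|_\ell\leq\ell^{-d-1}$ and put $\rho_0=\rho\circ\alpha^{-1}$. Approximating $\alpha^{-1}(1-P)$ in $\A_\ell$, we get
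\[
\rho_0(1-P)=(\rho-\omega)\big(\alpha^{-1}(1-P)\big)\leq C\ell^{-d-1}.
\]
Since the $P_x$ commute, $\rho_0(1-P^{(8\ell)})\leq C/\ell$. By (\ref{e:gentle}), $\|\rho_0-\omega_0\|_{8\ell}\leq C\ell^{-1/2}$. For $A\in\A_{4\ell}$ approximate $\alpha(A)$ in $\A_{8\ell}$. This gives $\|\rho-\omega\|_{4\ell}\leq C\ell^{-1/2}$, which is at most $1/4$ for large $\ell$.
\end{proof}

The invariant ground states are exactly the invariant states which minimize $\rho(h_0)$, see \cite[Section 6.2]{BR}. When the minimizer is unique, a small energy error is the only hypothesis on the position of $\psi$ that remains.

\begin{corollary}\label{c:unique}
Let $\omega$ be the only translation invariant ground state, and let it be gapped. Assume that $d=1$ or, more generally, that $\omega$ is locally determined. For all $\xi\geq1$ and $\eta>0$ there is $\delta_0>0$ such that every pure invariant state with correlation length at most $\xi$ and $\delta\leq\delta_0$ satisfies
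\[
\delta\leq(1+\eta)\frac v\gamma .
\]
In particular, $\omega$ is the only such state with zero variance.
\end{corollary}
\begin{proof}
The invariant states form a weak-$*$ compact set on which $\omega$ is the only minimizer of $\rho(h_0)$. So $D(L_0)\leq1/4$ if $\delta_0$ is small, and Theorem \ref{t:fixed} applies. It settles the case $v=0$. It also gives $v_0>0$ such that $\Rem\leq\eta v/\gamma$ for $0<v\leq v_0$. For $v>v_0$ the claim holds once $\delta_0\leq v_0/\gamma$.
\end{proof}

\section{Two model problems}
Let each site carry $\C^2$ with basis $|0\rangle,|1\rangle$, and let $q_x$ be the projection onto $|1\rangle$ at $x$.

First take $h_x=\gamma q_x$, and let $\psi_p$ be the product state of the vectors $\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle$. Then $\xi=1$, $D_x(L)\leq2\sqrt{p|B_L(x)|}$, and
\[
\delta=\gamma p,\qquad v=\gamma^2p(1-p),\qquad\kappa_3=\gamma^3p(1-p)(1-2p).
\]
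So (\ref{e:main}) applies for small $p$ in every volume, and both of its sides are asymptotically exact. Since $\delta=v/\gamma+\gamma p^2$, the constant $1/\gamma$ is sharp and a remainder is necessary. The same model shows the role of each hypothesis.
\begin{itemize}
\item \emph{Localization.} The state $\psi_1$ has $\xi=1$ and $s=v=0$, but $\delta=\gamma$.
\item \emph{Decay of correlations.} On a torus with $N$ sites take the uniform superposition of all configurations with exactly $pN$ excited sites. It is an invariant eigenvector, so $s=v=0$, while $\delta=\gamma p$. By (\ref{e:gentle}), $D_x(L)\leq1/4$ for $L=cp^{-1/d}$. Hence (\ref{e:TK}) with a fixed $\xi$ is false for this state when $p$ is small.
\item \emph{Purity.} The mixed product state with diagonal one site matrices of entries $1-p,p$ has $s_x=0$ and $2p\leq D_x(L)\leq2p|B_L(x)|$. So Theorem \ref{t:vector} fails for mixed states.
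\end{itemize}

As an interacting example take the Ising chain $h_x=2q_x-\beta\sigma_x\sigma_{x+1}$ on $\Z$, where $\sigma_x$ flips the spin at $x$ and $\beta>0$ is small. Its gap is $2(1-\beta)$, see \cite{Pf}, so we may fix any $\gamma<2$. For the trial state $\psi_0$ one computes $v=\beta^2$ and $\kappa_3=4\beta^2$. From $\omega(h_0)\leq0$ and (\ref{e:gentle}) we get $2\omega(q_0)\leq3\beta\sqrt{2\omega(q_0)}$. Hence $\omega(q_0)\leq C\beta^2$ and $D(L)\leq C\beta\sqrt L$, so the localization hypothesis holds. Then (\ref{e:main}) gives
\[
\frac{\beta^2}{4}-o(\beta^2)\leq\delta\leq\frac{\beta^2}{\gamma}+o(\beta^2).
\]
The exact value is $\delta=\beta^2/4+O(\beta^4)$, see \cite{Pf}. On a ring of $N$ sites, (\ref{e:temple}) ceases to apply when $N$ is of order $\beta^{-2}$.

\section{Conclusion}
For pure trial states with short range correlations, the Temple--Kato inequality and the $\sin\Theta$ theorem have counterparts which are uniform in the size of the system. The global condition $\mu<\lambda_2$ is replaced by a rough comparison with the ground state on small windows. Under this condition the variance per site is a reliable estimator of the energy error, with the inverse gap as the sharp constant.

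As with (\ref{e:temple}), a lower bound for the gap and the localization hypothesis must come from outside the Ritz calculation. We have not computed the constants, and we do not claim that the exponents $3/2$ and $1/3$ are optimal. For $d\geq2$ we do not know whether every gapped ground state is locally determined. Theorems \ref{t:vector} and \ref{t:moments} and the estimate (\ref{e:main}) do not depend on the answer. Unbounded interactions, for which the form methods of \cite{Gru} would be the natural tool, are not covered here.

\end{document}
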